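\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GTNN}{Gr^{\mbox{\tiny TNN}}(k,n)}
\newcommand{\DD}{\mathfrak D}
\newcommand{\HH}{\mathcal H}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}

\title[Global parametrization by KP divisors]{KP divisors on rational $\mathtt M$--curves and a global parametrization of plabic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich attach to a plabic network a real regular KP divisor on a rational degeneration of an $\mathtt M$--curve, provided that no edge vector vanishes and that the normalization time is suitably chosen. In this paper we remove both restrictions. For any fixed time, we prove that the positive networks on a plabic graph, modulo gauge, are real analytically isomorphic to the space of Dubrovin--Natanzon divisors, completed by explicit transversal blow-ups. The graph need not be reduced. We only assume that the boundary can be reached from every edge, and this condition is necessary. Under the same condition we prove the conjecture of Abenda and Grinevich that null edge vectors can be removed without changing the point of the Grassmannian.

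These statements are special cases of theorems on rational $\mathtt M$--curves with arbitrary planar dual graph. For such curves we find all multidegrees which carry non--special Dubrovin--Natanzon divisors, and we give a subtraction--free parametrization of the corresponding families of solitons.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Real regular multi--line solitons of the Kadomtsev--Petviashvili II (KP) equation are given by phases $\mathcal K=\{\kappa_1<\dots<\kappa_n\}$ and a point $[A]$ of the totally non--negative Grassmannian $\GTNN$ \cite{Mal,KW}. Real regular finite--gap solutions are given by an $\mathtt M$--curve with a marked real point and a divisor having one point on each oval not containing the marked point \cite{DN}. We call such divisors Dubrovin--Natanzon (DN) divisors.

Abenda and Grinevich connected the two descriptions in \cite{AG1,AG2,AG3}. A plabic graph $\mathcal G$ representing a positroid cell \cite{Pos} is dual to a rational degeneration $\Gamma(\mathcal G)$ of an $\mathtt M$--curve. The main theorem of \cite{AG3}, see also \cite{AG4}, assigns a DN divisor and a KP wave function on $\Gamma(\mathcal G)$ to a network of graph $\mathcal G$. It requires that none of the edge vectors of the network is null, and it chooses the normalization time according to the network. The resulting parametrization is therefore local.

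Null edge vectors do occur on non--reduced graphs. It was conjectured that one can always remove them by changing the weights and keeping $[A]$ fixed \cite[Section 4.8]{AG3}; see also \cite[Conjecture 6.5 of the arXiv version]{AG5} and \cite{AG6}. Three further problems were raised in \cite{AG3,AG4}: to make the parametrization global by blow-ups, to decide whether every DN divisor comes from a network, and to describe the solitons coming from the other components of the Jacobian of a reducible curve.

The strongest result on global parametrization known to us is that of \cite{AG7}. There Abenda and Grinevich construct a bijection between a totally positive Schubert cell and the DN Cartier divisors on the curve of its Le--graph. The last problem has been studied for curves with two components in \cite{A1,ACFM}.

\smallskip
\paragraph{\textbf{Main results}}
Let $\mathcal G$ be any plabic graph, reduced or not, in which a boundary sink can be reached from each edge. Without this condition $\Gamma(\mathcal G)$ has no DN divisor of the required multidegree. In Theorem \ref{theo:plabic} we prove the following.
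\begin{enumerate}
\item At any fixed time, the KP divisor extends to a real analytic diffeomorphism from the space of \emph{all} positive networks on $\mathcal G$, modulo gauge, onto an explicit blow-up of the space of DN divisors. In particular, every DN divisor is realized, and every reduced graph of every irreducible positroid cell gives a global parametrization of that cell.
\item The conjecture on null vectors is true, and an arbitrarily small change of the weights suffices. Thus the theorem of \cite{AG3} applies to every point of the cell.
\item The null vectors of type 2, for which it was proposed in \cite{AG3} to modify the curve, do not exist.
\end{enumerate}
We deduce this from Theorems \ref{theo:global}, \ref{theo:soliton} and \ref{theo:null}. They hold for arbitrary valencies, arbitrary positions of the real nodes in the given cyclic order, and all multidegrees which carry a non--special DN divisor. The main tool is a count of the zeros of a real section which remains valid when the section vanishes on whole components (Lemma \ref{lem:count}).

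\smallskip
\paragraph{\textbf{Remarks and open questions}}
The idea of blowing up the configurations in which several divisor points reach nodes simultaneously is due to Abenda and Grinevich \cite{AG3,AG7}. Our count is a degenerate form of the parity argument on ovals used in \cite{DN,AG3}, and it resembles the index proof of Tutte's embedding theorem \cite{GGT}. The multidegrees which we call admissible are the integral break divisors of \cite{ABKS}. The link between theta divisors of nodal curves and orientations of the dual graph goes back to \cite{Be,Al}. Hall--type conditions related to our tight sets are used for $t$--embeddings in \cite{Ga}. The sign rule of the Appendix is a form of the Kasteleyn property of geometric signatures \cite{A2,AG8}; we prove it because our class of graphs is slightly larger.

We do not treat the compactified Jacobian or components of positive genus. We also leave open which divisor configurations are visited by the KP flow of one given network.

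\smallskip
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec:back} recalls solitons and edge vectors. Section \ref{sec:main} contains the constructions and the statements. Sections \ref{sec:count}--\ref{sec:KP} treat general curves, Section \ref{sec:plabic} treats plabic networks, and Section \ref{sec:ex} gives an example.

\smallskip
\paragraph{\textbf{Notations}}
The KP times $\vec t=(t_1=x,t_2,t_3,\dots)$ are real and almost all zero. We write $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$ and $\theta_j=\theta(\kappa_j,\vec t)$. A set $S$ of vertices is identified with the subgraph it induces. We denote by $e(S)$ its number of edges and, if $S$ is connected, we put $g(S)=e(S)-|S|+1$. An edge \emph{leaves} $S$ if exactly one of its ends is in $S$.

\section{KP multi--line solitons and plabic networks}\label{sec:back}

A real $k\times n$ matrix $A$ of rank $k$ defines the functions $f_r=\sum_jA_{rj}e^{\theta_j}$, their Wronskian $\tau$ in $x$, and the KP solution $u=2\partial_x^2\log\tau$. If $[A]\in\GTNN$, then $\tau$ has no real zeros. Hence there is a unique monic polynomial $Q(\zeta,\vec t)$ of degree $k$ in $\zeta$ with $Q(\partial_x,\vec t)f_r=0$ for all $r$. Equivalently,
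\begin{equation}\label{eq:sato}
Az(\vec t)=0,\qquad z_j(\vec t)=Q(\kappa_j,\vec t)\,e^{\theta_j}.
\end{equation}
We call $Q$ the Sato polynomial. The unnormalized Sato wave function is $Qe^{\theta(\zeta,\vec t)}$, and the roots of $Q(\cdot,\vec t_0)$ form the Sato divisor.

\begin{definition}\textbf{Plabic networks.}
A plabic graph $\mathcal G$ is a directed graph embedded with straight edges in the upper half-plane. It has $n$ univalent boundary vertices, numbered consecutively along the horizontal axis, and each of its components contains one of them. The boundary vertices $i_1<\dots<i_k$ are sources and the others are sinks. Each internal vertex is \emph{white} (one incoming and two outgoing edges), \emph{black} (two incoming, one outgoing) or \emph{bivalent} (one incoming, one outgoing). A network is a choice of weights $w_e>0$. We denote by $\mathcal W(\mathcal G)$ the space of networks modulo gauge transformations at the internal vertices.
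\end{definition}

The boundary measurement maps $\mathcal W(\mathcal G)$ onto a positroid cell $\mathcal S\subset\GTNN$, and it is bijective if $\mathcal G$ is reduced \cite{Pos}.

Fix a generic direction $\mathfrak l$ pointing into the half-plane, and draw a ray in this direction from each source. Let $\inter(e)$ be the number of rays crossing the interior of $e$, and let $\varphi_e\in(0,2\pi)$ be the angle from $\mathfrak l$ to $e$. If $f$ starts where $e$ ends, define the integer $\wind(e,f)$ by writing the turning angle from $e$ to $f$ as
\begin{equation}\label{eq:wind}
\angle(e,f)=\varphi_f-\varphi_e+2\pi\wind(e,f)\in(-\pi,\pi).
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the canonical basis of $\R^n$.

\begin{theorem}\label{theo:AG}\textbf{Edge vectors \cite[Sections 4.3, 4.4]{AG3}, \cite{AG6}.}
For any positive weights the system
\begin{equation}\label{eq:edge}
E_e=(-1)^{\inter(e)}w_e\cdot
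\begin{cases}
\sum_f(-1)^{\wind(e,f)}E_f&\text{if $e$ ends at an internal vertex},\\
\mathbf e_j&\text{if $e$ ends at the sink $j$},
\end{cases}
\end{equation}
where $f$ runs over the edges starting at the end of $e$, has a unique solution. At the edge starting at the source $i_r$ one has $E_e=A[r]-\mathbf e_{i_r}$, where $A[r]$ is the $r$-th row of the boundary measurement matrix.
\end{theorem}

The KP divisor of \cite{AG3} is defined when all the numbers $\Psi_e=\langle E_e,z(\vec t_0)\rangle$ are non-zero. It consists of the Sato divisor and of one point for each white vertex. If the edge $f_3$ enters this vertex and $f_1,f_2$ start there, the point has coordinate
\begin{equation}\label{eq:gamma}
\frac{a_1}{a_1+a_2},\qquad a_i=(-1)^{\wind(f_3,f_i)}\Psi_{f_i},
\end{equation}
on a projective line where $f_1,f_2,f_3$ correspond to $0,1,\infty$.

\section{Dubrovin--Natanzon divisors on rational $\mathtt M$--curves}\label{sec:main}

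\subsection{The curve and its real line bundles}

\begin{construction}\label{con:curve}\textbf{The curve $\Gamma$.}
Let $G=(V,E)$ be a connected graph on the sphere with $g+1$ faces and a distinguished vertex $0$ of valency $n\ge1$. To each vertex $v$ attach a copy $\Gamma_v$ of $\mathbb{CP}^1$. To the half-edges $h$ at $v$ attach distinct real points $P_h=[\xi_h]$, $\xi_h\in\R^2$, in the cyclic order of the half-edges. At the vertex $0$ the half-edges are $h_1,\dots,h_n$, they lie on the edges $e_1,\dots,e_n$, and $\xi_{h_j}=(\kappa_j,1)$. We also mark $P_0=\infty\in\Gamma_0$. The \emph{rational $\mathtt M$--curve} $\Gamma$ is obtained by gluing $P_h$ to $P_{h'}$ for each edge $\{h,h'\}$.

The points $P_h$ cut the real circle of $\Gamma_v$ into arcs, one for each corner at $v$. The arcs at the corners of a face form a closed path, the \emph{oval} of that face. The oval $\Omega_0$ through $P_0$ is called infinite, and the other $g$ ovals are called finite.
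\end{construction}

A \emph{multidegree} is a function $d:V\to\mathbb Z_{\ge0}$ with sum $g$. For $S\subset V$ put $d(S)=\sum_{v\in S}d_v$ and
\[
\chi(S)=d(S)+|S|-e(S).
\]
For connected $S$ we have $\chi(S)=d(S)-g(S)+1$. In particular $\chi(V)=1$.

\begin{definition}\textbf{Admissible multidegrees, tight sets and blocks.}
The multidegree $d$ is \emph{admissible} if $\chi(S)\ge1$ for all $S\ne\emptyset$. In that case a set $S\not\ni0$ is \emph{tight} if $\chi(S)=1$; such a set is connected. A \emph{block} is a tight set $Z$ such that $V\setminus Z$ is connected. Its boundary $\partial Z$ is the set of the outer half-edges of the edges leaving $Z$.
\end{definition}

\textbf{Convention.} We subdivide each edge by a new vertex with $d_v=0$. So there are no loops, and \emph{every edge has an end $v\ne0$ with $d_v=0$}. Admissibility says that on each connected subgraph the sum of $d$ is at least the first Betti number, so it is not affected. Neither are the line bundles, sections and divisors defined below. By the degree of a vertex we always mean $d_v$.

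A real line bundle $L$ of multidegree $d$ is given by constants $b_h\in\R^*$, one for each half-edge. A real section is a collection $p=(p_v)$ of real binary forms of degrees $d_v$ such that
\begin{equation}\label{eq:glue}
p(h)/b_h=p(h')/b_{h'}\qquad\text{for each edge }e=\{h,h'\}.
\end{equation}
Here $p(h)=p_v(\xi_h)$ for $h$ at $v$, and the common value in \eqref{eq:glue} is denoted $p(e)$. We regard $p_0$ as a polynomial of degree at most $d_0$ in $\zeta$. The sections of $L(\pm P_0)$ are obtained by replacing $d_0$ with $d_0\pm1$. The bundle $L$ is \emph{non--special} if $L(-P_0)$ has no non-zero section.

For $S\subset V$, let $H(L,S)$ be the space of collections $(p_v)_{v\in S}$ satisfying \eqref{eq:glue} on the edges of $S$. For such a collection, $p(e)$ makes sense on every edge with an end in $S$.

A gauge transformation multiplies by a common factor all the $b_h$ at a vertex, or both $b_h$ on an edge. The quotient is $\mathrm{Pic}^d(\R)\cong(\R^*)^g$. Its coordinates are the products $\prod b_{h'}/b_h$ over the corners $(h,h')$ of each finite face.

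For a corner $(h,h')$ at $v$, lift its arc to a path in $\R^2\setminus\{0\}$ from $\xi_h$ to $c\,\xi_{h'}$, and put $\epsilon(h,h')=(\sign c)^{d_v}$. The monodromy of $L$ along an oval is
\begin{equation}\label{eq:mono}
\mu(\Omega)=\prod_{(h,h')\text{ corner of }\Omega}\epsilon(h,h')\sign(b_hb_{h'}).
\end{equation}
A real section which is non-zero at the nodes of $\Omega$ has an odd number of zeros on $\Omega$, counted with multiplicity, exactly when $\mu(\Omega)=-1$. We put
\[
J=\{L\in\mathrm{Pic}^d(\R):\ \mu(\Omega)=-1\text{ for all finite ovals}\}\cong\R_{>0}^g .
\]
It is a connected component of $\mathrm{Pic}^d(\R)$. The product of the signs $\epsilon$ around $v$ is $(-1)^{d_v}$, so the product of all the $\mu(\Omega)$ is $(-1)^g$. Hence $\mu(\Omega_0)=1$ for $L\in J$, and $L(P_0)$ has monodromy $-1$ on all $g+1$ ovals.

\subsection{The blown-up space of divisors}\label{sec:blow}

The real effective divisors of multidegree $d$ on the normalization of $\Gamma$ form the $g$--dimensional manifold $X=\prod_v\R\mathbb P^{d_v}$ of collections $D=([p_v])$. Put $\HH(D)=\{h:p(h)=0\}$. If $\HH(D)=\emptyset$, we call $D$ \emph{smooth}, and its \emph{Abel transform} $\alpha(D)$ is the bundle with $b_h=p(h)$. We call $D$ non--special if $\alpha(D)$ is.

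Let $X^+$ be the set of \emph{DN divisors}, that is, of smooth divisors with one point on each finite oval. Since there are $g$ points and $g$ finite ovals, a smooth divisor satisfies
\begin{equation}\label{eq:DN}
D\in X^+\iff\alpha(D)\in J.
\end{equation}

\begin{construction}\label{con:blow}\textbf{The space $\DD$.}
Let $d$ be admissible. To each block $Z$ attach the center
\[
C_Z=\{D\in X:\ \partial Z\subset\HH(D)\}.
\]
Let $U\subset X$ be the open set of those $D$ for which the boundaries of the blocks with $D\in C_Z$ are pairwise disjoint. It contains the closure of $X^+$ (Lemma \ref{lem:trans}).

Near a point $D^0\in X$, normalize each $p_v$ by its value at a fixed point. Then the numbers $p(h)$, $h\in\HH(D^0)$, are part of a coordinate system. So the centers through a point of $U$ are given by disjoint sets of coordinates. Let $\pi:\widetilde U\to U$ be the simultaneous real blow-up of all centers. It is a manifold, given locally by
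\begin{equation}\label{eq:chart}
p(h)=\varepsilon_Z\,\eta_h\quad(h\in\partial Z),\qquad[\eta_h]_{h\in\partial Z}\in\R\mathbb P^{|\partial Z|-1},
\end{equation}
for the blocks with $D^0\in C_Z$.

Let $\widetilde U^\circ\subset\widetilde U$ be the complement of the proper transforms of the hypersurfaces $p(h)=0$. Thus a point over $D$ is in $\widetilde U^\circ$ if $\HH(D)$ is a union of boundaries of blocks and all $\eta_h$ are non-zero. We define $\DD$ as the closure of $X^+$ in $\widetilde U^\circ$.
\end{construction}

In words, divisor points may reach the nodes only all together around a block, and we record the limiting ratios of their distances from these nodes.

\subsection{The main theorems}

\begin{theorem}\label{theo:global}\textbf{Global parametrization by DN divisors.}
A rational $\mathtt M$--curve has a non--special DN divisor of multidegree $d$ if and only if $d$ is admissible. In that case every $L\in J$ is non--special, $\DD$ is open in $\widetilde U^\circ$, and the Abel transform extends from $X^+$ to a real analytic diffeomorphism
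\[
\alpha:\DD\longrightarrow J\cong\R^g_{>0}.
\]
\end{theorem}

We write $D(L)=\pi(\alpha^{-1}(L))$, $k=d_0$ and $V'=V\setminus\{0\}$. The KP flow $L\mapsto L_{\vec t}$ multiplies each $b_{h_j}$ by $e^{-\theta_j}$, and so it preserves $J$. The soliton data $[A(L)]$ of a non--special bundle are defined by
\begin{equation}\label{eq:A}
\ker A(L)=\big\{\big(b_{h_j}\,p(e_j)\big)_{j=1}^n:\ p\in H(L,V')\big\}.
\end{equation}

For a $k$--element set $I\subset\{1,\dots,n\}$, let $\mathrm{Or}(I)$ be the set of orientations of $G$ in which exactly $d_v+1$ edges start at each $v\ne0$, and the edges starting at $0$ are the $e_i$, $i\in I$. For such an orientation $O$, let $O_v$ be the set of outgoing half-edges at $v$.

\begin{theorem}\label{theo:soliton}\textbf{The solitons of a rational $\mathtt M$--curve.}
Let $d$ be admissible and $L\in J$.
\begin{enumerate}
\item $[A(L)]$ is the point of $\GTNN$ with Pl\"ucker coordinates
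\begin{equation}\label{eq:pluecker}
\Delta_I=\sum_{O\in\mathrm{Or}(I)}\ \prod_{v\in V}\prod_{h\in O_v}\frac1{|b_h|}\ \prod_{v\ne0}\ \prod_{\{h,h'\}\subset O_v}|\det(\xi_h,\xi_{h'})|.
\end{equation}
\item For each $\vec t$, the bundle $L_{\vec t}$ has exactly one section $s(\vec t)$ with $s_0$ monic of degree $k$, and $s_0$ is the Sato polynomial of $(\mathcal K,[A(L)])$.
\item Let $D=D(L_{\vec t_0})$ be smooth. Then $s(\vec t)/s(\vec t_0)$, multiplied on $\Gamma_0$ by $e^{\theta(\zeta,\vec t-\vec t_0)}$, is the only meromorphic function on $\Gamma\setminus P_0$ with poles bounded by $D$, equal values at glued points, and expansion $e^{\theta(\zeta,\vec t-\vec t_0)}(1+O(\zeta^{-1}))$ at $P_0$.
\end{enumerate}
Conversely, let $d$ be any multidegree. Suppose that a component of $\mathrm{Pic}^d(\R)$ consists of non--special bundles and contains the Abel transform of a smooth divisor. Then $d$ is admissible, and this component gives the same set of soliton data as $J$.
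\end{theorem}

We call a vertex \emph{frozen} if it lies in a tight set, and \emph{free} otherwise. An edge $e$ is \emph{null} for $L$ if $p(e)=0$ for all $p\in H(L,V')$.

\begin{theorem}\label{theo:null}\textbf{Motion of the divisor and null edges.}
Let $d$ be admissible and $L\in J$.
\begin{enumerate}
\item At a frozen vertex, $D(L_{\vec t})$ does not depend on $\vec t$. At a free vertex $v$ it consists, for all $\vec t$, of the zeros of $s_v(\vec t)$. These are real and simple, and have non-zero velocity in $x$.
\item Both ends of a null edge are frozen. If $L$ has no null edges and $t_2,t_3,\dots$ are fixed, then $D(L_{\vec t})\in X^+$ for all but finitely many $x$.
\item $L$ is a limit of bundles $L''\in J$ without null edges and with $[A(L'')]=[A(L)]$.
\item If $L\mapsto[A(L)]$ is injective on $J$, then all tight sets are trees of vertices of degree zero, and no bundle in $J$ has null edges.
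\end{enumerate}
\end{theorem}

For a plabic graph $\mathcal G$, let $G$ be obtained by collapsing the boundary to the vertex $0$. Put $d_0=k$, $d_v=1$ at the white vertices, and $d_v=0$ elsewhere. This gives the curve $\Gamma(\mathcal G)$ and the multidegree of \cite{AG3}.

\begin{theorem}\label{theo:plabic}\textbf{KP divisors of arbitrary plabic networks.}
Let $\mathcal G$ be a plabic graph representing the cell $\mathcal S$. The following are equivalent:
\begin{itemize}
\item[(a)] each edge is the first edge of a directed path to a boundary sink;
\item[(b)] $\Gamma(\mathcal G)$ has a DN divisor of the above multidegree;
\item[(c)] each $[A]\in\mathcal S$ is represented by a network on $\mathcal G$ without null edge vectors.
\end{itemize}
Assume that they hold, and fix any $\mathcal K$ and any $\vec t_0$. Then:
\begin{enumerate}
\item The KP divisor at time $\vec t_0$ is defined on a dense open subset of $\mathcal W(\mathcal G)$, maps it bijectively onto $X^+$, and extends to a real analytic diffeomorphism $\mathcal W(\mathcal G)\to\DD$.
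\item Every network on $\mathcal G$ is a limit of networks with the same boundary measurement and without null edge vectors.
\item All null vectors are of type 1 in the sense of \cite{AG3}: the edges touching a connected subgraph of null edges carry mutually proportional vectors.
\item If $\mathcal G$ is reduced, there are no null edge vectors, all blocks are trees of black and bivalent vertices, and (1) gives a bijection $\mathcal S\to\DD$.
\end{enumerate}
\end{theorem}

\section{Combinatorial characterization of the zeros of real sections}\label{sec:count}

\begin{lemma}\label{lem:count}\textbf{The count of zeros.}
Let $d$ be admissible, $L\in J$ and $\delta\in\{0,1\}$. Let $s$ be a non-zero real section of $L(\delta P_0)$, and let $Z_1,\dots,Z_r$ be the connected components of $N=\{v:s_v\equiv0\}$. Then:
\begin{enumerate}
\item each $Z_i$ is a block;
\item for $v\notin N$, all zeros of the form $s_v$ are real and simple;
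\item if $\delta=0$, then $s$ has no zero on $\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d'$ be obtained from $d$ by adding $\delta$ to $d_0$. Call an oval twisted if $L(\delta P_0)$ has monodromy $-1$ on it. There are $g+\delta$ twisted ovals. Say that a face touches a set of vertices if it has a corner there. Let $m_i\ge1$ be the number of edges leaving $Z_i$, and $F_i$ the number of faces touching $Z_i$.

The graph $Z_i$ divides the sphere into $g(Z_i)+1$ regions. Let $\rho_i\ge1$ of them contain leaving edges; the others are faces of $G$. The leaving edges cut the boundary walks of these $\rho_i$ regions into $m_i$ pieces, and each piece lies on one face. Hence
\begin{equation}\label{eq:faces}
F_i\le g(Z_i)+1-\rho_i+m_i\le g(Z_i)+m_i .
\end{equation}

Now we list zeros of the forms $s_v$, $v\notin N$. Each edge leaving some $Z_i$ gives a zero at its outer half-edge. If $s$ vanishes on an edge, then by our convention an end of this edge is in $N$. So on an oval not touching $N$ the section is non-zero at all nodes. If this oval is twisted, $s$ has a zero inside one of its arcs. Let $u$ be the number of twisted ovals not touching $N$. We have found $\sum m_i+u$ distinct real zeros. Since $d'(Z_i)\ge d(Z_i)\ge g(Z_i)$ by admissibility, we obtain
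\[
g+\delta=\sum_id'(Z_i)+\sum_{v\notin N}d'_v
\ \ge\ \sum_i\big(g(Z_i)+m_i\big)+u\ \ge\ \sum_iF_i+u\ \ge\ g+\delta .
\]
So all these inequalities are equalities.

In particular the listed zeros are simple and there are no others, which proves (2). Moreover every face touching $N$ is twisted. For $\delta=0$ the oval $\Omega_0$ is not twisted, so it neither touches $N$ nor contains a listed zero. This proves (3), and also $0\notin N$ for $\delta=0$. Next, $d'(Z_i)=d(Z_i)=g(Z_i)$. This gives $0\notin N$ for $\delta=1$, and shows that $Z_i$ is tight.

Finally, equality in \eqref{eq:faces} means that $\rho_i=1$ and that the $m_i$ pieces lie on distinct faces. Take the piece between two consecutive leaving edges. The rest of the boundary walk of its face avoids $Z_i$, and it joins the outer ends of these two edges. Thus all outer ends lie in one component of $V\setminus Z_i$. Since $G$ is connected, $V\setminus Z_i$ is connected.
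\end{proof}

\begin{lemma}\label{lem:rank}\textbf{Maximal rank.}
If $L$ is a non--special bundle of any multidegree, then $\dim H(L,S)=\chi(S)$ for all $S\subset V$. If $d$ is admissible, every $L\in J$ is non--special.
\end{lemma}

\begin{proof}
The system \eqref{eq:glue} has $|E|$ equations and $g+|V|=|E|+1$ unknowns. For non--special $L$, evaluation at $P_0$ is injective on its solutions. So the equations are independent, and so are those on the edges of $S$. The second claim follows from Lemma \ref{lem:count}(3).
\end{proof}

For $L\in J$ and $S$ tight or equal to $V$, we denote by $\sigma_S$ a generator of the line $H(L,S)$. Since the rank is constant, it can be chosen locally analytic in the constants $b_h$.

\begin{corollary}\label{cor:block}\textbf{Sections on a block.}
Let $d$ be admissible, $L\in J$, and let $Z$ be a block. Then $\sigma_Z(e)\ne0$ on every edge $e$ leaving $Z$. The components of $\{v\in Z:(\sigma_Z)_v\equiv0\}$ are blocks of $G$, and at the other vertices the zeros of $\sigma_Z$ are simple.
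\end{corollary}

\begin{proof}
This is clear if $Z$ is a single vertex. Otherwise, the connected set $V\setminus Z$ lies in one region of $Z$, and the other $g(Z)$ regions are finite faces of $G$. So $Z$ defines a rational $\mathtt M$--curve with admissible multidegree, whose infinite oval we take to be the one facing $V\setminus Z$. The restriction of $L$ has monodromy $-1$ on its finite ovals.

For $\delta=0$, the proof of Lemma \ref{lem:count} uses our convention only through the fact that each edge has an end of degree zero. It therefore applies to $\sigma_Z$. The inner half-edges of the leaving edges lie on the infinite oval, so $\sigma_Z$ does not vanish there. A component $Z'$ of the vanishing set is tight, and $Z\setminus Z'$ is connected. The latter set is joined to $V\setminus Z$ by any edge leaving $Z$. Hence $V\setminus Z'$ is connected.
\end{proof}

\section{Global parametrization via DN divisors}\label{sec:global}

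In this section we prove Theorem \ref{theo:global}. First let $D=([p_v])$ be a smooth non--special divisor of multidegree $d$. Then $p$ restricts to a non-zero element of $H(\alpha(D),S)$ for each $S\ne\emptyset$. By Lemma \ref{lem:rank}, $\chi(S)\ge1$, so $d$ is admissible. From now on we assume that $d$ is admissible.

\begin{lemma}\label{lem:trans}\textbf{Transversality of the centers.}
The closure of $X^+$ in $X$ is contained in $U$.
\end{lemma}

\begin{proof}
Let $D$ be in the closure, and take $D'\in X^+$ close to $D$. For each $h\in\HH(D)$ choose a point of $D'$ close to $P_h$. It lies on the oval of a face adjacent to the edge of $h$. Different half-edges give different points, hence different faces. So any subgraph of the planar dual of $G$ formed by edges meeting $\HH(D)$ has at most as many edges as vertices.

A block and its complement are both connected. Therefore the edges leaving a block are dual to a simple cycle, possibly a loop. This cycle determines the block as its side not containing $0$. Two different simple cycles with a common edge form a graph with more edges than vertices. So two different blocks with boundaries in $\HH(D)$ have disjoint boundaries.
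\end{proof}

\subsection{The extension of the Abel transform}
Multiplying all $b_h$, $h\in\partial Z$, by the same $c\in\R^*$ is a gauge transformation: rescale by $c$ all edges with an end in $Z$, and by $c^{-1}$ all vertices of $Z$. So near a point of $\widetilde U^\circ$, in the chart \eqref{eq:chart}, the Abel transform is also given by
\begin{equation}\label{eq:abel}
b_h=\eta_h\ \text{ if $h$ lies in one of the $\partial Z$},\qquad b_h=p(h)\ \text{ otherwise}.
\end{equation}
These functions are analytic and non-zero. Hence $\alpha$ extends analytically to $\widetilde U^\circ$. Smooth divisors are dense in $\widetilde U^\circ$, and $J$ is open and closed in $\mathrm{Pic}^d(\R)$. By \eqref{eq:DN} we conclude that $\DD=\alpha^{-1}(J)$, which is open.

\subsection{The construction of the inverse}
Fix $L^0\in J$. We build a rooted tree of subsets of $V$. Its root is $V$. The children of a member $S$ are the components of the set of vertices at which $\sigma_S$, computed for $L^0$, vanishes identically. By Lemma \ref{lem:count} and Corollary \ref{cor:block}, the children are blocks strictly contained in $S$, so the process stops. Let $\mathcal B$ be the set of the blocks obtained, and let $S(v)$ be the smallest member of the tree containing $v$.

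Keep the tree fixed, and let $L$ vary near $L^0$, with $b_h$ and $\sigma_S$ analytic in $L$. Put
\[
p_v=(\sigma_{S(v)})_v .
\]
These forms are non-zero. Let $D^0$ be their divisor at $L=L^0$. If $Z$ is a child of $S$, then $\sigma_S|_Z=\varepsilon_Z\sigma_Z$ for an analytic function $\varepsilon_Z$ vanishing at $L^0$.

Take an edge $\{h,h'\}$, and let $S$ be the smallest member containing both its ends. Different children of $S$ are not adjacent, so there are two cases.

\emph{Neither end is in a child of $S$.} Then $(p(h),p(h'))$ is a multiple of $(b_h,b_{h'})$. It is non-zero at $L^0$, since otherwise an end of degree zero would be in a child.

\emph{The end of $h'$ is in a child $Z$, and the end of $h$ is in no child.} Then $h\in\partial Z$. By Corollary \ref{cor:block}, $\sigma_Z(h')\ne0$, so $p(h')=\sigma_Z(h')$. Equation \eqref{eq:glue} for $\sigma_S$ gives
\[
p(h)=\varepsilon_Z\,\eta_h,\qquad\eta_h=\frac{b_h}{b_{h'}}\,p(h')\ne0 .
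\]
In this case $(\eta_h,p(h'))$ is a non-zero multiple of $(b_h,b_{h'})$.

Every edge leaving a block $Z\in\mathcal B$ falls under the second case with this same $Z$. Indeed, by Corollary \ref{cor:block} it cannot also leave the parent of $Z$. Consequently
\begin{equation}\label{eq:union}
\HH(D^0)=\bigsqcup_{Z\in\mathcal B}\partial Z .
\end{equation}

Let $Y$ be the blow-up of a neighbourhood of $D^0$ along the transversal centers $C_Z$, $Z\in\mathcal B$. The pair $(p,\eta)$ defines an analytic map $\Phi$ from a neighbourhood of $L^0$ to $Y$. (Normalizing $p_v$ as in the chart rescales all $p(h)$ and $\eta_h$ at $v$ by one factor, which is a gauge transformation.) Formula \eqref{eq:abel} defines $\alpha$ near $\Phi(L^0)$, and the two cases show that
\[
\alpha\circ\Phi=\mathrm{id}.
\]
Both $J$ and $Y$ have dimension $g$, so $\Phi$ is a local diffeomorphism. Therefore $\Phi(L)$ is a smooth divisor for a dense open set of $L$ near $L^0$. By \eqref{eq:DN}, this divisor is in $X^+$.

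It follows that $\alpha(X^+)$ is dense in $J$. In particular, non--special DN divisors exist. It also follows that $D^0$ is in the closure of $X^+$. By Lemma \ref{lem:trans} and \eqref{eq:union}, the blocks with $D^0\in C_Z$ are then exactly those of $\mathcal B$. Thus $Y$ coincides with $\widetilde U$ near $\Phi(L^0)$, and $\Phi$ takes its values in $\DD$.

A bundle in $J$ has only one section up to a factor. So $\alpha$ is injective on $X^+$, and any two of the local maps $\Phi$ agree on a dense subset of their common domain. They glue to an analytic map $\Phi:J\to\DD$ with $\alpha\circ\Phi=\mathrm{id}$. If $L^0=\alpha(D)$ with $D\in X^+$, then $\mathcal B=\emptyset$ and $\Phi(L^0)=D$. Since $X^+$ is dense in $\DD$, we get $\Phi\circ\alpha=\mathrm{id}$. Theorem \ref{theo:global} is proved. \qed

\begin{remark}\textbf{The exceptional fibers.}
Let $D\in\pi(\DD)$; its points are simple by the construction above. If $D\in C_Z$, the points of a nearby DN divisor close to $\partial Z$ occupy all the faces of the dual cycle. So they are all displaced clockwise, or all counterclockwise, around $Z$. Hence the fiber of $\DD$ over $D$ is the product of the orthants $\R_{>0}^{|\partial Z|-1}$. In particular, none of the blow-ups with $|\partial Z|\ge2$ whose center meets $\pi(\DD)$ can be omitted.
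\end{remark}

\section{The KP wave function and the elimination of null edges}\label{sec:KP}

\subsection{Proof of Theorem \ref{theo:soliton}}
For part (1) we only use that all bundles in the component of $L$ are non--special.

Let $M$ be the matrix of the equations \eqref{eq:glue} for $L(-P_0)$. It is square of size $|E|$ and invertible. Write $M=[M'\mid\iota W]$, where the columns of $M'$ correspond to the coefficients of the $p_v$, $v\ne0$. Here $W=(\kappa_j^{\,l})_{0\le l<k}$ is of size $n\times k$, and $\iota:\R^n\to\R^E$ puts $z_j/b_{h_j}$ in the row $e_j$.

The quotient $\R^E/\operatorname{im}M'$ has dimension $k$. The map from $\R^n$ to it induced by $\iota$ is onto, and its kernel is the right hand side of \eqref{eq:A}. Hence $A=A(L)$ is a $k\times n$ matrix of rank $k$. With a suitable basis of the quotient,
\[
\det[M'\mid\iota B]=\det(AB)\qquad\text{for every $n\times k$ matrix }B .
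\]

Take for $B$ the columns $\mathbf e_i$, $i\in I$, and apply the Laplace expansion along the groups of columns belonging to the vertices. A non-zero term assigns each edge to one of its ends, with $d_v+1$ edges assigned to $v\ne0$ and the edges $e_i$, $i\in I$, assigned to $0$. This is an orientation in $\mathrm{Or}(I)$. The minor at $v\ne0$ is a homogeneous Vandermonde determinant divided by $\pm\prod_{h\in O_v}b_h$. So $\Delta_I(A)$ is the sum \eqref{eq:pluecker}, up to the sign of each term.

Now $\det M=\sum_I\Delta_I(A)\Delta_I(W)$, with $\Delta_I(W)>0$. Fix one orientation $O$, and multiply $b_h^{-1}$ by $c>0$ for all its outgoing half-edges. The term of $O$ is multiplied by $c^{|E|}$, and every other term by a lower power of $c$. The bundle stays in its component, so $\det M$ keeps its sign. Letting $c\to\infty$, we see that every term has the sign of $\det M$. This proves (1).

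The converse statement follows too. Admissibility was shown at the beginning of Section \ref{sec:global}, and \eqref{eq:pluecker} depends only on the numbers $|b_h|$.

Since $L_{\vec t}\in J$ is non--special, its sections form a line and have $s_0$ of degree exactly $k$. The equations on the edges $e_j$ read $s_0(\kappa_j)e^{\theta_j}=b_{h_j}s(e_j)$. Thus $s_0$ satisfies \eqref{eq:sato}, which proves (2). For (3), multiply a function with the stated properties by $s(\vec t_0)$, and on $\Gamma_0$ also by $e^{-\theta(\zeta,\vec t-\vec t_0)}$. This identifies such functions with the sections of $L_{\vec t}$ having monic $s_0$. \qed

\subsection{Proof of Theorem \ref{theo:null}}
For any two sets of vertices,
\[
\chi(S\cup S')=\chi(S)+\chi(S')-\chi(S\cap S')-\#\{\text{edges between }S\setminus S'\text{ and }S'\setminus S\}.
\]
So two tight sets which meet, or are adjacent, have tight union. Hence the maximal tight sets are disjoint, and each edge leaving one of them has a free outer end. Below, $T$ denotes a maximal tight set. Define a linear functional $a_T$ on $H(L,V')$ by $p|_T=a_T(p)\sigma_T$. Then
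\begin{equation}\label{eq:prop}
p(e)=a_T(p)\,\sigma_T(e)\qquad\text{for each edge $e$ with an end in $T$}.
\end{equation}

\emph{Proof of (1).} Fix two times. For $L$ in a dense subset of $J$, the divisors at both times are smooth. On $T$ they are then both equal to the zero divisor of $\sigma_T$, because the flow does not change $H(L,T)$. By continuity they agree on $T$ for all $L$.

Next, differentiate \eqref{eq:glue} for $s=s(\vec t)$ with respect to $x$. We find that
\[
s'_0=\partial_xs_0+\zeta s_0,\qquad s'_v=\partial_xs_v\quad(v\ne0)
\]
is a section of $L_{\vec t}(P_0)$. So is $s$, and the two are independent, as $s'_0$ has degree $k+1$.

Let $v$ be free. By Lemma \ref{lem:count} with $\delta=1$, no non-trivial real combination of $s$ and $s'$ vanishes identically on $\Gamma_v$ or has a multiple zero there. In particular $s_v\not\equiv0$, so by the construction of $\Phi$ its zeros are the points of $D(L_{\vec t})$ on $\Gamma_v$. If $s_v$ and $s'_v$ had a common real zero, some non-trivial combination would vanish there to order at least two. Hence $\partial_xs_v\ne0$ at each point of $D(L_{\vec t})$ on $\Gamma_v$, and (1) follows.

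\emph{Proof of (2).} Let $e$ have a free end. We have just shown that $x\mapsto s(\vec t)(e)$ has only simple zeros. Since $s(\vec t)$ restricts to an element of $H(L,V')$, the edge $e$ is not null. By \eqref{eq:prop},
\begin{equation}\label{eq:ports}
a_T\ne0,\qquad\sigma_T(e)\ne0\quad\text{for every edge $e$ leaving $T$}.
\end{equation}
By Cramer's rule, $s(\vec t)(e)$ is a ratio of finite sums of real exponentials in $x$, so it has finitely many zeros. If $L$ has no null edges, \eqref{eq:prop} shows that the value on an edge of $T$ is a constant non-zero multiple of the value on an edge leaving $T$. Thus, for all but finitely many $x$, the section vanishes on no edge, and its divisor is in $X^+$.

\emph{Proof of (3).} Let $L$ be given by the constants $b$. By Theorem \ref{theo:global} there are constants $b'$, arbitrarily close to $b$, which define a bundle $L'\in\alpha(X^+)$. For each $T$ choose a generator $\sigma'_T$ of $H(L',T)$ close to $\sigma_T$. It is proportional to the restriction of the section of $L'$, so it vanishes on no edge. Using \eqref{eq:ports}, define
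\[
b''_h=\begin{cases}
b'_h&\text{if the edge of $h$ has both ends in some $T$},\\
b_h\,\sigma'_T(h)/\sigma_T(h)&\text{if $h$ is the inner half-edge of an edge leaving $T$},\\
b_h&\text{if $h$ is at a free vertex}.
\end{cases}
\]
Then $b''\to b$ as $b'\to b$, so the corresponding bundle $L''$ is in $J$. Moreover $H(L'',T)=\R\sigma'_T$.

Given $p\in H(L,V')$, keep $p_v$ at the free vertices and replace $a_T(p)\sigma_T$ by $a_T(p)\sigma'_T$ on each $T$. By the choice of $b''$, this is an isomorphism $H(L,V')\to H(L'',V')$ which preserves $p(e)$ on all edges with a free end. These include $e_1,\dots,e_n$, so $[A(L'')]=[A(L)]$. On an edge of $T$ the new value is $a_T(p)\sigma'_T(e)$, which is a non-zero functional of $p$. So $L''$ has no null edges.

\emph{Proof of (4).} Suppose that some $T$ contains a cycle. In the proof of (3) we may choose $b'$ so that the gauge invariant product $\prod b_{h'}/b_h$ along this cycle changes. Then $L''\ne L$, whereas $[A(L'')]=[A(L)]$. So injectivity forces $d(T)=g(T)=0$ for all $T$. In that case $\sigma_T$ consists of non-zero constants, and by \eqref{eq:prop} and \eqref{eq:ports} no edge is null. \qed

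\section{The KP divisor of a plabic network}\label{sec:plabic}

In this section we prove Theorem \ref{theo:plabic}.

\subsection{Admissibility}
In the orientation of $\mathcal G$, exactly $d_v+1$ edges start at each $v\ne0$, and $d_0$ edges start at $0$. Let $\mathrm{out}(S)$ be the number of edges directed from $S$ to its complement. Then $\chi(S)=\mathrm{out}(S)$ if $0\notin S$, and $\chi(S)=\mathrm{out}(S)+1$ otherwise. Thus $d$ has sum $g$, and it is admissible exactly when (a) holds.

Suppose that (a) fails. An edge from which no sink is reached has $E_e=0$ for all weights, so (c) fails. Let $S$ be a component of the set of vertices from which $0$ cannot be reached. Then $\mathrm{out}(S)=0$, that is, $g(S)=d(S)+1$. The vertices from which $0$ is reached form a connected set adjacent to every such component, so $V\setminus S$ is connected. Therefore $g(S)$ finite ovals lie entirely on the components $\Gamma_v$, $v\in S$, which carry only $g(S)-1$ divisor points. So (b) fails.

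From now on we assume (a). Then (b) holds by Theorem \ref{theo:global}, and (c) will follow from (2).

\subsection{The line bundle of a network}
At a white vertex, labelled as in \eqref{eq:gamma}, attach to the half-edges of $f_1,f_2,f_3$ the vectors $(0,-1)$, $(1,1)$, $(1,0)$. A linear form with values $a_1,a_2$ on the first two has value $a_1+a_2$ on the third. Its zero is the point \eqref{eq:gamma}.

For an edge $e$ of $\mathcal G$ with initial half-edge $h$ and final half-edge $h'$, put
\begin{equation}\label{eq:b}
\begin{aligned}
b_h&=\begin{cases}
(-1)^{\wind(f,e)}&\text{at a white vertex with incoming edge $f$},\\
-1&\text{at the vertex $0$},\\
1&\text{otherwise},
\end{cases}\\
\frac1{b_{h'}}&=\begin{cases}
(-1)^{\inter(e)}w_e&\text{at a white vertex or at the vertex $0$},\\
(-1)^{\inter(e)+\wind(e,f)}w_e&\text{otherwise, $f$ being the outgoing edge}.
\end{cases}
\end{aligned}
\end{equation}
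At the subdividing vertices all constants are $1$. By Lemma \ref{lem:sign}, the resulting bundle $L$ is in $J$. Gauge transformations of the weights correspond to positive gauge transformations of the constants. So \eqref{eq:b} is an analytic isomorphism $\mathcal W(\mathcal G)\cong J$.

By \eqref{eq:b}, the map $p\mapsto(p(e))_e$ identifies $H(L,V')$ with the scalar solutions of the equations \eqref{eq:edge} at the internal vertices. Put $z_j=b_{h_j}p(e_j)$. At a sink we have $p(e_j)=(-1)^{\inter(e_j)}w_{e_j}z_j$. By the uniqueness in Theorem \ref{theo:AG},
\[
p(e)=\langle E_e,z\rangle\qquad\text{for all }e,
\]
and the values $z_j$ at the sinks are arbitrary. At the source $i_r$ we have $p(e_{i_r})=-z_{i_r}$, which now reads $\langle A[r],z\rangle=0$.

We draw three conclusions. First, $[A(L)]$ is the boundary measurement. Second, $e$ is null for $L$ if and only if $E_e=0$. Third, $s(\vec t_0)(e)=\Psi_e$; so the KP divisor is defined exactly when $L_{\vec t_0}\in\alpha(X^+)$, and it then equals $D(L_{\vec t_0})$.

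Now (1) is Theorem \ref{theo:global}, composed with the translation $L\mapsto L_{\vec t_0}$ of $J$. Part (2) is Theorem \ref{theo:null}(3), since the map from weights to $\mathcal W(\mathcal G)$ is open. By Theorem \ref{theo:null}(2), the vertices of a connected subgraph of null edges are frozen. They therefore lie in one maximal tight set, and (3) follows from \eqref{eq:prop}. Part (4) follows from Theorem \ref{theo:null}(4) and the bijectivity of the boundary measurement on reduced graphs. \qed

\begin{remark}\textbf{Reconstruction of the weights.}
The inverse map is explicit. For $D=([p_v])\in X^+$, the network has the constants $b_{h_j}=p_0(\kappa_j)e^{\theta_j(\vec t_0)}$ at the vertex $0$ and $b_h=p(h)$ elsewhere. Up to gauge, the weight of an edge of $\mathcal G$ directed from $h$ to $h'$ is $|b_h/b_{h'}|$. At the other points of $\DD$ one replaces $p(h)$ by $\eta_h$ as in \eqref{eq:abel}.
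\end{remark}

\section{Example: curves with two components}\label{sec:ex}

Let $G$ consist of two vertices $0$ and $v$ joined by $n$ edges, with marked points $\lambda_1<\dots<\lambda_n$ on $\Gamma_v$. Then $g=n-1$, and every multidegree $(k,n-k-1)$ is admissible. Formula \eqref{eq:pluecker} becomes
\[
\Delta_I=\prod_{i\in I}c_i\prod_{i<j,\ i,j\notin I}(\lambda_j-\lambda_i),\qquad c_i>0,
\]
a family of the kind studied in \cite{A1,ACFM}. For $k\le n-2$ the blocks are the subdividing vertices, and the centers are $\{p_0(\kappa_j)=p_v(\lambda_j)=0\}$.

For $n=3$ and $k=1$, the set $X^+$ consists of two open rectangles in $\R\mathbb P^1\times\R\mathbb P^1$ with the common corner $(\kappa_2,\lambda_2)$. In $\DD$ they are joined along an open interval of the exceptional circle. This is the blow-up found in \cite[Section 5.5]{AG3}.

\appendix
\section{The monodromy of the bundle of a network}

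\begin{lemma}\label{lem:sign}
The constants \eqref{eq:b} give $\mu(\Omega)=-1$ on every finite oval.
\end{lemma}

\begin{proof}
Among the corners of finite faces, $\epsilon=-1$ only between the two outgoing edges of a white vertex. By \eqref{eq:mono} and \eqref{eq:b}, each passage of $\partial\Omega$ along an edge $e$ contributes $(-1)^{\inter(e)}$ to $\mu(\Omega)$, and each corner contributes $(-1)^\nu$, where:
\begin{enumerate}
\item $\nu=\wind(e,f)$ between an incoming $e$ and an outgoing $f$ at an internal vertex;
\item $\nu=\wind(e,f)-\wind(e',f)$ between two incoming edges $e,e'$ at a black vertex with outgoing edge $f$;
\item $\nu=1+\wind(e,f')-\wind(e,f)$ between two outgoing edges $f,f'$ at a white vertex with incoming edge $e$;
\item $\nu$ is the number of sources among the two half-edges at a corner of the vertex $0$.
\end{enumerate}

In the half-plane, $\Omega$ is a bounded face. Walk around it keeping it on the left. To a passage along $e$ assign $\beta=\varphi_e$ if it follows the direction of $e$, and $\beta=\varphi_e+\pi$ otherwise. Write the turning angle at each corner as $\beta_{\rm next}-\beta_{\rm prev}+2\pi m$ with $m\in\mathbb Z$. The total turning is $2\pi$, so $\sum m=1$.

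In case (1), $m=\pm\nu$ by \eqref{eq:wind}. In case (2), if we arrive along $e$, the turning angle is $\angle(e,f)-\angle(e',f)+\pi$. In case (3), if we arrive against $f$, it is $\angle(e,f')-\angle(e,f)+\pi$. In both cases \eqref{eq:wind} gives $m=\nu$.

In case (4), measure directions from the horizontal axis, and let $\lambda\in(0,\pi)$ be that of $\mathfrak l$. We arrive in a direction $\omega_1\in(-\pi,0)$, move to the right, and depart in a direction $\omega_2\in(0,\pi)$. The turning is $\omega_2-\omega_1$, and
\[
\beta_{\rm prev}=\omega_1-\lambda+2\pi(1+a),\qquad\beta_{\rm next}=\omega_2-\lambda+2\pi(1-a').
\]
Here $a$ (respectively $a'$) equals $1$ if the boundary vertex of arrival (respectively departure) is a source whose ray does not start into this corner, and equals $0$ otherwise. So $m=a+a'$, which is $\nu$ minus the number of rays starting into the corner.

Hence $\sum\nu=1+r$, where $r$ is the number of rays starting into $\Omega$. Every ray ends in the unbounded face, so $\sum_{e\in\partial\Omega}\inter(e)\equiv r\pmod2$, with edges counted with multiplicity. Therefore $\mu(\Omega)=(-1)^{1+2r}=-1$.
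\end{proof}

\end{document}
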